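# Exact Exponents and Critical Force of the Edwards-Wilkinson Depinning Transition in a Random Coulomb Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-size behavior of the 1+1 dimensional quenched Edwards-Wilkinson (QEW) interface in a normalized random Coulomb potential. Simulations of this model gave a roughness exponent $\alpha_w=1.05\pm0.05$, a dynamic exponent $z_w=1.55\pm0.05$ and a critical force near $0.37$. We prove that $\alpha_w=1$ and $z_w=3/2$, for the potential of white-noise charges and for every fractional Gaussian background with Hurst exponent $H>0$. The critical force converges to a sample-dependent limit given by an equal-area variational formula. Besides the pinned and ballistic phases there is a slow phase, in which a sample of width $L$ is crossed at velocity of order $L^{-1/2}$. For the logarithmically correlated background, $H=0$, we prove that the critical force is at most of order $(\ln\ln L/\ln L)^{1/2}$.

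## I. Introduction

Fluid fronts in porous rocks, magnetic domain walls and flux lines are elastic objects driven through frozen disorder [1]. They stop when the drive is weak and move when it is strong, and the depinning transition separates the two behaviors. For the QEW equation with uncorrelated noise, large simulations give a roughness exponent $1.250(5)$ and a dynamic exponent $1.433(7)$ [2]. Pinning and ballistic motion have been proved for several short-range or mixing media [3–6]. Decaying power-law correlations have been treated by the functional renormalization group [7].

Much less is known when the correlations extend over the whole sample. Valizadeh, Samadpour, Hamzehpour and Najafi [8] simulated the QEW interface in a random Coulomb potential (RCP) normalized to $[-1,1]$. They found the values quoted in the abstract and proposed a new universality class. Later simulations in fractional Brownian backgrounds gave $H$-dependent exponents, for both the QEW [9] and the quenched Kardar-Parisi-Zhang equation [10]. To our knowledge, neither the exponents nor the critical force have been derived for any of these models.

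In this paper we derive them for the QEW equation. Ref. [8] describes the RCP both as the solution of a Poisson equation with white-noise charges and as a logarithmically correlated field. These are different fields, and we treat both.

For the first, the problem becomes a reaction-diffusion equation with small diffusion. When the reaction term is smooth and bistable, it is known that layers form quickly, travel slowly and stop at equal-area points [11–13]. Stacks of fronts appear in multistable equations [14]. That picture is our starting point. It does not apply directly, because our reaction term is random, need not be differentiable, and has no control on its zeros. Our proof needs only continuity. It uses compactly supported subsolutions, as in [15], and relaxed limits, as in [16]. For the second field we combine an energy estimate with an exploration argument adapted from Ding and Li [17].

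Section II fixes the dynamics and the observables, and Sec. III defines the noise. Section IV states and proves the results, and Sec. V compares them with the simulations.

## II. General Properties of the Driven Interface

The sample has $L$ columns $i\in\mathbb Z/L\mathbb Z$ and height $ML$, where $M\ge1$ is a fixed integer ($M=10$ in [8]). The quenched force $V(i,j)\in[-1,1]$ is interpolated linearly in the vertical direction. With surface tension $\nu>0$ and driving force $F$, the heights obey

$$\dot h_i=G_i(h)\equiv\nu(h_{i+1}-2h_i+h_{i-1})+F+V(i,h_i),\qquad h_i(0)=0. \tag{1}$$

We confine the interface to the sample by setting $\dot h_i=0$ whenever $G_i$ would push $h_i$ out of $[0,ML]$. Our basic tool is Middleton's no-passing rule [18], in the following form.

**Lemma 1.** *Let $\omega_i(t)$ be Lipschitz in time, with $\omega\le h$ initially. Suppose that $\omega_i\le ML$ and $\dot\omega_i\le G_i(\omega)$ wherever $\omega_i>h_i$. Then $\omega\le h$ at later times. Likewise, $\omega\ge h$ persists if $\omega_i\ge0$ and $\dot\omega_i\ge G_i(\omega)$ wherever $\omega_i<h_i$. Both statements hold on an arc of columns if the order is known at its ends.*

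*Proof.* Let $m=\max_i(\omega_i-h_i)_+$. If $m>0$, a maximizing site has $h_i<ML$, so $\dot h_i\ge G_i(h)$. There the elastic force on $\omega$ is at most that on $h$. Since $V$ is Lipschitz in the height, $\dot m\le Cm$ almost everywhere, and $m$ stays zero. The other case is symmetric. ∎

Hence $h$ is nondecreasing in $t$ and in $F$. Its limit $h(\infty)$ has $G_i=0$ where $0<h_i<ML$, and $G_i\le0$ where $h_i=0$.

Ref. [8] evaluates $V$ at the integer part of $h_i$. By Lemma 1, that dynamics lies between the solutions of Eq. (1) with forces $F\pm\max|V(i,j+1)-V(i,j)|$. This shift will be too small to affect our results.

Let $T$ be the first time at which some column reaches the top. The width and the critical force of a sample are

$$w(t)^2=\overline{(h-\bar h)^2},\qquad F_c(L)=\sup\{F:\max_ih_i(\infty)<ML\}.$$

An overline is an average over columns, and $\langle\cdot\rangle$ is the disorder average. The exponents are defined by the saturated width, $L^{\alpha_w}$, and by the time needed to reach it, $L^{z_w}$.

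## III. Random Coulomb Potential Noise; The Model

Let $\rho$ be independent standard Gaussian charges on the $L\times ML$ torus, with their mean subtracted. With $\Delta$ the lattice Laplacian and $H\ge0$, define the zero-mean field $\Phi$ and the force $V$ by

$$\Phi=(-\Delta)^{-(1+H)/2}\rho,\qquad V=\Phi/\max|\Phi|. \tag{2}$$

- $H=1$ is the solution of the Poisson equation, which is the generating rule described in [8]. Its spectrum is $q^{-4}$.
- $H=0$ is the Gaussian free field, the stationary Edwards-Wilkinson surface. Its spectrum is $q^{-2}$ and its correlations are logarithmic.
- $0<H<1$ is a lattice version of the fractional Brownian background of [10].

**Lemma 2.** *For $H>0$, the samples can be coupled so that $V(Lx,Ly)$ converges uniformly, almost surely, to a continuous random function $U(x,y)$. With positive probability, $U$ lies in any given uniform neighborhood of any continuous periodic function with mean zero and maximum modulus one.*

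*Proof.* The field $L^{-H}\Phi(L\mathbf r)$ has covariance

$$M^{-1}\sum_{\mathbf k\ne0}(L^2\lambda_{\mathbf k})^{-1-H}e^{2\pi i\mathbf k\cdot(\mathbf r-\mathbf r')}.$$

Here $\mathbf k\in\mathbb Z\times M^{-1}\mathbb Z$ runs over the Brillouin zone, and the eigenvalues of $-\Delta$ satisfy $16|\mathbf k|^2\le L^2\lambda_{\mathbf k}\to4\pi^2|\mathbf k|^2$. The covariance converges by dominated convergence. Increments over a distance $d$ have variance at most

$$C\sum_{\mathbf k\neq 0}|\mathbf k|^{-2-2H}\min(1,|\mathbf k|^2d^2)\le Cd^{\min(H,1)}.$$

Kolmogorov's criterion gives tightness of the bilinearly interpolated fields, and Skorokhod's theorem gives the coupling. Every nonzero Fourier mode of the limit has positive variance, so its support contains all continuous periodic functions of mean zero. Normalization is continuous away from the zero function. ∎

## IV. Results

### A. Critical force and exponents for $H>0$

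A *staircase* $\psi$ is a partition of the circle $x\in\mathbb R/\mathbb Z$ into finitely many closed arcs, called treads, each with a height in $[0,M]$. At a common endpoint, $\psi$ takes the larger height. We call $\psi$ *$F$-blocking* if two conditions hold.

**(T)** On each tread of height $a<M$, we have $F+U(x,a)<0$.

**(R)** At each riser, meaning a point $x$ where treads of heights $a<b$ meet,

$$\int_a^y[F+U(x,y')]\,dy'<0\qquad\text{for all }a<y\le b.$$

Condition (R) is a one-sided equal-area rule. Define two forces,

$$F_c=\sup\{F:\text{some }F\text{-blocking }\psi\text{ has }\max\psi<M\},\qquad F_*=\min_x\max_y[-U(x,y)], \tag{3}$$

and two profiles,

$$g^0_F(x)=\inf\{y\in[0,M]:F+U(x,y)<0\},\qquad g^\infty_F(x)=\inf_{\psi\ F\text{-blocking}}\psi(x).$$

We set $g_F^0(x)=M$ if the first set is empty. Condition (T) gives $F_c\le F_*$.

Both profiles are nondecreasing in $F$. We call $F$ *regular* if both are left-continuous at $F$ for almost every $x$. Their integrals are monotone in $F$, so all but countably many $F$ are regular. The same argument for the averaged integrals shows that every $F$ outside a deterministic countable set is almost surely regular.

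**Theorem 1.** *Let $H>0$. Almost surely, the following hold as $L\to\infty$.*

*(a) $F_c(L)\to F_c$, and for large $L$*

$$T=\infty\ \ (F<F_c),\qquad T\asymp L^{3/2}\ \ (F_c<F<F_*),\qquad T\asymp L\ \ (F>F_*).$$

*Here $\asymp$ means equality up to positive factors independent of $L$.*

*(b) For regular $F$, any sequence of times $t_L$, and almost every $x$,*

$$\begin{aligned}h_{\lfloor Lx\rfloor}(t_L)/t_L&\to[F+U(x,0)]_+&&\text{if }0<t_L\ll L,\\ h_{\lfloor Lx\rfloor}(t_L)/L&\to g^0_F(x)&&\text{if }L\ll t_L\ll L^{3/2},\\ h_{\lfloor Lx\rfloor}(t_L)/L&\to g^\infty_F(x)&&\text{if }L^{3/2}\ll t_L\le\infty.\end{aligned}$$

**Corollary 2.** *For every $F\in(0,1)$, each of the three phases in (a) has positive probability. In particular, $F_c$ is not self-averaging. For $F\in(0,1)$ outside a countable set, there are constants $A_1,A_2,A_3>0$ such that*

$$\langle w(t_L)^2\rangle/t_L^2\to A_1\ \ (t_L\ll L),\qquad\langle w(\infty)^2\rangle/L^2\to A_2,$$

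$$\frac{\langle|w(t_L)-w(\infty)|\rangle}{L}\to\begin{cases}A_3,&L\ll t_L\ll L^{3/2},\\0,&t_L\gg L^{3/2}.\end{cases}$$

*Thus $\alpha_w=1$ and $z_w=3/2$, and the early growth exponent is $1$.*

The mechanism is as follows. A step of height $L$ in a force of order one has horizontal width $\sqrt{\nu L}$. It advances by its own width in a time of order $L$, so it needs a time of order $L^{3/2}$ to travel a distance $L$. We now give the proof.

### B. Proof of Theorem 1

Put $u(x,s)=h_{\lfloor Lx\rfloor}(Ls)/L$ and $\epsilon=\sqrt{\nu/L}$. At the lattice points, Eq. (1) becomes

$$\partial_su=\epsilon^2D^2u+f_L(x,u),\qquad f_L\to f\equiv F+U\ \text{ uniformly}.$$

Here $D^2$ is the second difference quotient with mesh $1/L$. Times $t\asymp L^{3/2}$ correspond to $s\asymp1/\epsilon$. We extend $f$ beyond $0\le y\le M$ by its boundary values.

For a barrier $\omega=\phi((x-x_0)/\epsilon)$, the term $\epsilon^2D^2\omega$ is an average of $\phi''$ over a window of half-width $(\nu L)^{-1/2}\to0$. A differential inequality for $\phi$ with a fixed margin therefore passes to the lattice. Throughout, $L$ is large and the small constants do not depend on $L$.

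**Step 1. Early times.** Choose a smooth $\chi$ with $|\chi(x)-f(x,0)_+|\le\delta$. For small $s$, the functions $s(\chi\pm3\delta)$ are upper and lower barriers. Indeed, their elastic terms tend to zero, and $f_L$ evaluated on them is within $\delta$ of $f(x,0)$. The lower one needs checking only where it is positive, and there $f(x,0)>0$. This proves the first line of (b).

**Step 2. Fast advance.** *Suppose $f(x_0,\cdot)>0$ on $[a,b]\subset[0,M]$, and $u\ge a$ on a fixed neighborhood of $x_0$ at time $s_0$. Then $u\ge b$ on a smaller fixed neighborhood at time $s_0+C$.*

Choose $d,\delta>0$ so that the neighborhood contains $|x-x_0|\le2d$, and $f\ge3\delta$ there for heights in $[a,b]$. Let $\chi\ge0$ be smooth, zero for $|x-x_0|\le d$, and equal to $M$ for $|x-x_0|\ge2d$. Then $a+\delta(s-s_0)-\chi(x)$ is a lower barrier until $s=s_0+(b-a)/\delta$. This proves the claim.

Taking $a=0$ gives $\liminf u(x,s_L)\ge g^0_{F'}(x)$ whenever $F'<F$ and $s_L\to\infty$. It also gives $T\le CL$ for $F>F_*$. A flat upper barrier gives $T\ge ML/(|F|+1)$.

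**Step 3. An obstacle holds for a time of order $1/\epsilon$.** Suppose $f(x_0,a)<0$. Choose $d,\delta>0$ so that $f\le-2\delta$ for $|x-x_0|\le2d$ and $a\le y\le a+d$. For $s\le d/(2K\epsilon)$, set

$$\omega=a+\tfrac\delta2\zeta_+^2,\qquad\zeta=(|x-x_0|-d)/\epsilon+Ks.$$

Then $\epsilon^2D^2\omega\le\delta$, and $\omega<M$ implies $|x-x_0|\le2d$. Where $\omega\le a+d$, the total force is nonpositive. Elsewhere $\partial_s\omega\ge K\sqrt{2\delta d}$, which exceeds the total force if $K$ is large. So $\omega$ is an upper barrier, and $u\le a$ for $|x-x_0|\le d/2$ during this time.

It follows that $\limsup u(x,s_L)\le g_F^0(x)$ when $\epsilon s_L\to0$. With Step 2, this proves the second line of (b). If $F<F_*$, every $x_0$ has such an obstacle with $a<M$, and a finite cover of the circle gives $T\ge cL^{3/2}$.

**Step 4. A blocking staircase holds forever.** Let $\psi$ be $F$-blocking. The mean of $f$ over $[a,y]$ in (R) extends continuously to $y=a$, where it is negative by (T). So (T) and (R) remain true for $f+2\delta$ with some $\delta>0$. They also remain true if the treads of height $M$ are raised slightly, and we raise them.

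At a riser from $a$ to $b$ located at $x_0$, define $\phi(\xi)=a$ for $\xi\le0$. For $\xi>0$, let $\phi$ increase according to

$$\tfrac12\phi'^2=-\int_a^\phi[f(x_0,y)+\delta]\,dy\ \ge\ \delta(\phi-a).$$

It reaches $b$ at a finite $\xi_1$, and we keep it constant afterwards. On $(0,\xi_1)$ we have $\phi''=-f(x_0,\phi)-\delta$, and the corner at $\xi_1$ is concave. By (T), the inequality

$$\phi''+f(x_0,\phi)\le-\delta$$

holds as a distribution on the whole line if $b<M$. If $b>M$, it holds on $\xi<\xi_1$, which contains the window of every site with $\phi<M$.

Replace each riser by $\phi(\pm(x-x_0)/\epsilon)$, rising toward the higher tread. The result is a stationary upper barrier. Hence

$$\limsup u(x,\infty)\le g_F^\infty(x). \tag{4}$$

For $F<F_c$, we also get $\max u(\cdot,\infty)<M$, so $T=\infty$.

**Step 5. What is reached in a time of order $1/\epsilon$.** Work along any sequence $L\to\infty$. Let $\underline u(x)$ be the supremum of the heights $a$ with the following property: for some $K$ and some neighborhood of $x$, we have $u(\cdot,K/\epsilon)\ge a$ on that neighborhood for all large $L$. This function is lower semicontinuous.

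Fix $x_0$, and write $a=\underline u(x_0)$ and $b=\limsup_{x\to x_0}\underline u(x)\ge a$. We claim:

(i) $f(x_0,a)\le0$ if $a<M$. If $T/L^{3/2}\to\infty$ along the sequence, this also holds for $a=M$.

(ii) $\int_a^yf(x_0,y')\,dy'\le0$ for $a\le y\le b$.

If $f(x_0,a)>0$, Step 2 lifts the interface above $a$, or to the top, in a bounded extra time. This proves (i).

Suppose (ii) fails. Then the integral is positive at some $y_0\in(a,b)$. For small $\delta,\eta>0$, the function $y\mapsto\int_a^y[f(x_0,y')-2\delta]\,dy'$ attains its maximum over $[a-\eta,y_0]$ at a point $y_1>a$. In particular, $f(x_0,y_1)\ge2\delta$.

Define $\phi(\xi)=y_1$ for $\xi\le0$. For $\xi>0$, let $\phi$ decrease according to

$$\tfrac12\phi'^2=\int_\phi^{y_1}[f(x_0,y)-\delta]\,dy\ \ge\ \delta(y_1-\phi).$$

It reaches $a-\eta$ at a finite $\xi_1$, and we keep it constant afterwards. On $\xi<\xi_1$, it is continuously differentiable and satisfies $\phi''+f(x_0,\phi)\ge\delta$.

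Choose $d$ and $K$ so that, on the arc $|x-x_0|\le4d$,

$$|f(x,y)-f(x_0,y)|\le\delta/4\ \text{ for all }y,\qquad u(x,s)\ge a-\eta/2\ \text{ for }s\ge K/\epsilon.$$

Since $y_1<b$, there is a point $x_1$ with $|x_1-x_0|<d$ and $\underline u(x_1)>y_1$. Increase $K$ so that $u(\cdot,K/\epsilon)\ge y_1$ on a fixed neighborhood of $x_1$. With $c>0$ such that $c\max|\phi'|\le\delta/4$, consider

$$\omega=\phi\big(|x-x_1|/\epsilon-1-c\,(s-K/\epsilon)\big).$$

At $s=K/\epsilon$, we have $\omega\le u$ on the arc. For a further time $2d/(c\epsilon)$, $\omega$ equals $a-\eta$ at the ends of the arc. Where $\omega>u$, we have $\omega>a-\eta/2$, so the averaging window lies in $\xi<\xi_1$. There

$$\epsilon^2D^2\omega+f_L(x,\omega)\ge\delta/2\ge\partial_s\omega.$$

So $\omega$ is a lower barrier, and at the final time its plateau covers a fixed neighborhood of $x_0$. This gives $\underline u(x_0)\ge y_1>a$, a contradiction. Claim (ii) follows.

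**Step 6. From $\underline u$ to a staircase.** Fix $\delta>0$ and put $F'=F-2\delta$. Choose $d$ so that $f$ changes by at most $\delta/2$ when each argument changes by at most $d$. Take any $\eta>0$ with $2\eta\max|f|<\delta d$.

Each $x_0$ has a radius $R(x_0)\le d$ within which $a(x_0)-\eta\le\underline u\le b(x_0)+\eta$. Cousin's lemma gives a finite partition of the circle into closed arcs, the $k$th of which contains a point $x_k$ and lies within distance $R(x_k)$ of it. Give this arc the height $a_k=\underline u(x_k)$. The resulting staircase satisfies $\psi\le\underline u+\eta$.

Condition (T) for $F'$ follows from (i). To check (R), let treads of heights $a_k<a_l$ meet at $x$. Then

$$a_l\le\underline u(x)+\eta\le b(x_k)+2\eta.$$

For $y\le a_k+d$, the integrand in (R) is negative by (i). For $a_k+d<y\le a_l$, claim (ii) gives

$$\int_{a_k}^y[f(x,y')-2\delta]\,dy'\le\int_{a_k}^yf(x_k,y')\,dy'-\delta d\le2\eta\max|f|-\delta d<0.$$

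So $\psi$ is $F'$-blocking. Letting $\eta\to0$ gives $g^\infty_{F'}\le\underline u$. Since $u$ increases with time, $\liminf u(x,s_L)\ge g^\infty_{F'}(x)$ whenever $\epsilon s_L\to\infty$. With Eq. (4), this proves the last line of (b).

Finally, suppose $T/L^{3/2}\to\infty$ along a sequence. By (i), the inequality in (T) then holds on the treads of height $M$ as well. Lowering those treads slightly gives an $F'$-blocking staircase with $\max\psi<M$. Thus $F'\le F_c$ for every $F'<F$, so $F\le F_c$.

Consequently $T\le CL^{3/2}$ for $F>F_c$. Together with Steps 2–4, this proves (a). ∎

### C. Proof of Corollary 2

Let $W_0$ and $W_\infty$ be the standard deviations over $x$ of $g_F^0$ and $g_F^\infty$. Theorem 1(b) and bounded convergence give the stated limits, with

$$A_1=\langle\mathrm{Var}_x[F+U(x,0)]_+\rangle,\qquad A_2=\langle W_\infty^2\rangle,\qquad A_3=\langle|W_0-W_\infty|\rangle.$$

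Lemma 2 gives $A_1>0$. For the other claims we exhibit open sets of backgrounds.

Let $E$ be one of the sets below and let $d$ be small. Choose a continuous $U_d$ of mean zero, with $|U_d|\le1$, which equals $-1$ within distance $d$ of $E$ and is nonnegative beyond distance $2d$. With positive probability, $|U-U_d|<\frac12\min(F,1-F)$ everywhere.

On this event, $F+U<0$ within distance $d$ of $E$, and $\frac34F+U\ge F/4$ beyond distance $2d$. Consider a staircase that blocks at a force of at least $\frac34F$. Its treads below $M$ lie within $2d$ of $E$. None of its risers climbs more than $M/5$, because only a length $O(d)$ of any vertical line is within $2d$ of $E$.

1. Let $E$ be one short horizontal segment. Some column misses its neighborhood, so $F>F_*$.

2. Let $E$ be two horizontal segments of length $2/3$, at heights $M/4$ and $M/2$, whose projections cover the circle. Then $F<F_*$. A staircase below $M$ would need a riser joining the two segments, so $F_c\le\frac34F<F$.

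3. Let $E$ consist of the curve $y=\gamma(x)\equiv M/2+(M/100)\sin2\pi x$ and the segment $[0,\frac14]\times\{M/4\}$. A fine staircase along the curve is blocking, so $F<F_c$. No blocking staircase can use the segment, so $g_F^\infty=\gamma+O(d)$. On the other hand, $g_F^0=M/4+O(d)$ on $[0,\frac14]$, and $g_F^0=\gamma+O(d)$ beyond distance $2d$ from that interval. As $d\to0$, we get $W_\infty\to M/(100\sqrt2)$ and $\liminf W_0\ge\sqrt3M/16-M/100$.

The third case gives $A_2>0$ and $A_3>0$. ∎

*Grounded walls.* One reading of the open boundaries in [8] is that $\Phi$ vanishes on the walls. Lemma 2 then holds with sine modes, and the support consists of functions vanishing on the walls. Theorem 1 is unchanged, since its proof uses only uniform convergence. Now $F_*\le0$, so the top is first reached ballistically for every $F>0$.

The constants $A_2$ and $A_3$ remain positive. To see this, take for $E$ the segment $[\frac14,\frac12]\times\{M/4\}$ together with the block $[\frac58,\frac34]\times[M/2,M-3d]$. The block supports risers up to the top and the segment does not. As $d\to0$, this gives $W_\infty\to\sqrt7M/16$ and $W_0\to\sqrt7M/8$. So $\alpha_w=1$ and $z_w=3/2$ here too.

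### D. The logarithmically correlated background

Set $\Lambda=\ln L$ and $\sigma=\sqrt{\ln\Lambda/\Lambda}$.

**Theorem 3.** *Let $H=0$ in Eq. (2). There is a constant $A=A(\nu,M)$ such that, with probability tending to one,*

$$F_c(L)\le A\sigma,\qquad\text{and}\qquad\min_ih_i(\infty)\ge(M-1/\Lambda)L\ \text{ for all }F\ge A\sigma.$$

A typical column contains pinning forces of order one, so the theorem does not follow from the small typical size of $V$. We construct a path that avoids strong pinning at every scale, and show that a stationary interface cannot cross it.

*Proof.* Distances are in the maximum norm on the torus, and $Q_\ell(\mathbf r)$ is the square of radius $\ell$ about $\mathbf r$. A $*$-path may take diagonal steps. We write $\Phi(\mu)$ for the average of $\Phi$ under a probability measure $\mu$, and identify a set with its uniform measure.

We use two standard random-walk estimates [19].

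- The variogram is $\langle[\Phi(\mathbf r)-\Phi(\mathbf r')]^2\rangle=\pi^{-1}\ln(1+|\mathbf r-\mathbf r'|)+O(1)$, uniformly.
- A walk started in $Q_\ell$ leaves $Q_{2\ell}$ at any given site with probability at most $C/\ell$. With probability at least $c$, it first hits any given $*$-path from the center to distance $\ell$.

Sudakov's inequality on a grid of spacing $\sqrt L$, together with Gaussian concentration [20], gives $\max|\Phi|\ge c\Lambda$ with probability tending to one. Put $\tau=\Lambda\sigma$. An error $O(\tau)$ in $\Phi$ is then an error $O(\sigma)$ in $V$.

**Step 1. Nearby averages agree.** Say that $\mu$ has *scale $\ell$* if every square of radius $d$ has mass at most $C_0[(1+d)/\ell+1/\Lambda]$. If its support has diameter at most $R\le ML$, then

$$\sum_{\mathbf r,\mathbf r'}\mu(\mathbf r)\mu(\mathbf r')\ln\frac{1+R}{1+|\mathbf r-\mathbf r'|}=\sum_{\mathbf r}\mu(\mathbf r)\int_0^R\frac{\mu(Q_t(\mathbf r))}{1+t}\,dt\le C+\ln_+\frac R\ell.$$

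The variance of $\Phi(\mu)-\Phi(\mu')$ is the mixed average of the variogram minus half of the two self-averages. For measures of scale at least $\ell$ and joint diameter $R$, it is therefore at most $C[1+\ln_+(R/\ell)]$.

Let $n=\lceil\Lambda\rceil$. We use the following measures.

- Vertical segments of $\ell$ sites, including single sites. These have scale $\ell$.
- Squares $Q_\ell$ with $\ell\le L/10$, and exit distributions from $Q_{2\ell}$ of walks started in $Q_\ell$. These have scale $\ell$.
- The whole torus, which has scale $L$.
- *Steep paths* $\{(i\pm l,j_l)\}_{l=1}^n$ with integers $0\le j_l\le ML$, second differences at most $2/\nu+2$ in modulus, and $q=j_1-j_2\ge\Lambda^2$. All their vertical gaps lie in $[q/2,2q]$, so they have scale $nq$.

There are at most $L^C$ such measures, since a steep path has boundedly many choices at each step after the second. The Gaussian tail bound and a union bound show that, with probability tending to one,

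$$|\Phi(\mu)-\Phi(\mu')|\le C_1\tau \tag{5}$$

for every pair whose joint diameter is at most $\Lambda^{10}$ times the smaller scale.

**Step 2. Paths control averages.** Let $C_2=3C_1+1$. We claim that, with probability tending to one, every $*$-path $\gamma$ from a site $\mathbf r$ to distance $\ell$, with $1\le\ell\le L/10$, satisfies

$$\min_\gamma\Phi-C_2\tau\le\Phi(Q_\ell(\mathbf r))\le\max_\gamma\Phi+C_2\tau. \tag{6}$$

The argument adapts Sec. 2.1 of [17]. By symmetry it suffices to prove the first inequality.

Fix $Q=Q_\ell(\mathbf r)$ and $B=Q_{2\ell}(\mathbf r)$. Subtract from $\Phi$ the harmonic extension of its values outside $B$. By the Markov property, the remainder $\Phi^B$ is a free field in $B$ with zero boundary values. By Step 1, $\Phi^B(Q)$ has bounded variance.

Let $S$ consist of $\mathbf r$, its $*$-cluster in $\{\mathbf r'\in Q:\Phi^B(\mathbf r')\ge(2C_1+1)\tau\}$, and the $*$-neighbors of that cluster in $Q$. The event $S=S_0$ depends only on the values of $\Phi^B$ on $S_0$. Let $Y$ be the conditional expectation of $\Phi^B(Q)$ given $S$ and the values on it. By the Markov property, $Y$ is the expected value of $\Phi^B$ where a walk started uniformly in $Q$ first hits $S$ or leaves $B$.

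Suppose Eq. (5) holds and the first inequality in Eq. (6) fails. By Eq. (5), the harmonic part is within $C_1\tau$ of $\Phi(Q)$ on $Q$, so the cluster reaches distance $\ell$. Also by Eq. (5), neighboring values of $\Phi^B$ in $Q$ differ by at most $2C_1\tau$. Hence $\Phi^B\ge\tau$ on $S$, and $Y\ge c\tau$.

Jensen's inequality gives $\langle e^{\lambda Y}\rangle\le e^{C\lambda^2}$. So this event has probability at most $e^{-c'\tau^2}=L^{-c'\ln\Lambda}$. A union bound over $\mathbf r$ and $\ell$ proves Eq. (6).

**Step 3. A channel without strong pinning.** Let $\ell_0=\lfloor L/\Lambda\rfloor$. Comparison with the whole torus in Eq. (5) gives $|\Phi(Q_{\ell_0}(\mathbf r))|\le C_1\tau$ for all $\mathbf r$. By Eq. (6), no $*$-path in $\{\Phi<-(C_1+C_2)\tau\}$ reaches distance $\ell_0$.

Planar duality gives two nearest-neighbor paths in the complementary set. One crosses the sample from bottom to top. The other crosses the strip $ML-\ell_0\le j\le ML$ from left to right. They meet, and we call their union $\Gamma$.

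The second inequality in Eq. (6) gives $\Phi(Q_\ell(\mathbf r))\ge-C\tau$ for all $\mathbf r\in\Gamma$ and $\ell\le L/10$. Taking $\ell=\min(|I|,\lfloor L/10\rfloor)$ and using Eq. (5), we obtain

$$V(I)\ge-C\sigma\quad\text{for every vertical segment }I\text{ within distance }\Lambda^9|I|\text{ of }\Gamma. \tag{7}$$

**Step 4. The interface cannot cross the channel.** By monotonicity we may take $F=A\sigma\le1$. We choose $A\geq 1$ large compared with the constants $C$ below, none of which depends on $A$.

Write $h=h(\infty)$ and $p_k=h_k-h_{k+1}$. At every site with $h_k<ML$,

$$\nu(p_k-p_{k-1})\ge F+V(k,h_k),\qquad|p_k-p_{k-1}|\le2/\nu. \tag{8}$$

If $h_k>0$, the first relation is an equality and implies the second. If $h_k=0$, the second also holds, because the elastic force there lies between $0$ and $-F-V$.

Call a site $(i,j)$ *wet* if $j\le h_i$. It suffices to show that all of $\Gamma$ is wet. Its bottom end is wet. If the claim fails, then after relabeling columns there is a wet site $\mathbf r_0=(0,j)\in\Gamma$ with a dry neighbor.

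If the dry neighbor is lateral, reflect so that $h_1<j\le h_0$. If it is above, then $j\le h_0<j+1$, and Eqs. (7) and (8) show that $h$ is strictly concave at $0$. One neighboring column is then lower, and we reflect so that it is column $1$. In both cases $p_0>0$ and $|h_0-j|\le p_0+1$. We show that the downward slope grows without bound.

*Small slopes.* As long as the slopes stay below $\Lambda^3$ and $k\le\Lambda^4$, the point $(k,h_k)$ is within $\Lambda^8$ of $\mathbf r_0$. Equations (7) and (8) then increase the slope by at least $F/(2\nu)$ per column. So there is a first $k_0\ge0$ with $p_{k_0}\ge\Lambda^3$, and $k_0\le\Lambda^4$. The point $(k_0,h_{k_0})$ is within $\Lambda^8+p_{k_0}$ of $\mathbf r_0$.

*Large slopes.* Put $k_m=k_0+mn$, $P_m=p_{k_m}$ and $\kappa=F/(8\nu)$. We prove by induction that

$$P_m\ge\max\{P_0,\ \kappa n(m+1)\}. \tag{9}$$

This holds for $m=0$. Assume it for all $l<m$. Let $I_l$ be the set of sites in column $0$ with heights in $(\lfloor h_{k_{l+1}}\rfloor,\lfloor h_{k_l}\rfloor]$.

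By Eq. (8), the slopes in the block $k_l<k\le k_{l+1}$ equal $P_l+O(\Lambda)$. In particular they are positive, so the interface stays below the top and Eq. (8) keeps applying. Also,

$$|I_l|=nP_l\,[1+O(\Lambda^{-2})].$$

The sites $(k,\lfloor h_k\rfloor)$ of the block form a steep path. They lie within horizontal distance $k_0+n(l+1)\le2\Lambda P_l$ of column $0$, by Eq. (9). So Eq. (5) compares this path with $I_l$. Summing Eq. (8) over the block gives

$$\nu(P_{l+1}-P_l)\ge n\,[F+V(I_l)-C\sigma].$$

Multiply by $(P_l+P_{l+1})/2=(|I_l|/n)[1+O(\Lambda^{-2})]$ and sum over $l<m$. The segments $I_l$ join into a single segment $J$, and we find

$$\tfrac\nu2(P_m^2-P_0^2)\ge|J|\,[F+V(J)-C\sigma]\ge\tfrac12F|J|.$$

The last inequality uses Eq. (7), which applies because $|J|\ge P_0$ and $J$ is within $\Lambda^8+P_0+1$ of $\mathbf r_0$. The induction hypothesis gives

$$|J|\ge\tfrac n2\sum_{l<m}P_l\ge\tfrac18\kappa n^2(m+1)^2.$$

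Hence $P_m^2\ge P_0^2+\kappa^2n^2(m+1)^2$, which proves Eq. (9).

But Eq. (9) cannot hold for all $m$, since $P_m\le ML$. So $\Gamma$ is wet. It reaches the top row, and it meets every column at a height of at least $ML-\ell_0$. Both assertions follow. ∎

## V. Concluding Remarks

We have found the roughness exponent, the dynamic exponent and the limiting critical force of the QEW interface in the normalized random Coulomb potential. The table compares the exponents with earlier numerical values.

| Background | $\alpha_w$ | $z_w$ |
|---|---|---|
| Uncorrelated, simulation [2] | $1.250(5)$ | $1.433(7)$ |
| RCP, simulation [8] | $1.05(5)$ | $1.55(5)$ |
| Eq. (2) with any $H>0$, proved here | $1$ | $3/2$ |

The values of [8] agree with the exact ones within their error bars, but their interpretation changes. The exponents come from the sideways motion of macroscopic steps, and they hold over the range $0<F<1$ rather than at one critical point. They do not depend on $H>0$. Within our model and normalization, a dependence on $H$, or the smaller values found in [8] at $F=0.25$, can only be a finite-size effect. The width also has two time scales, $L$ and $L^{3/2}$, so a one-variable scaling form with growth exponent $\alpha_w/z_w=2/3$ cannot hold asymptotically.

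Neither reading of the RCP has a deterministic positive threshold. For the periodic Poisson field the threshold remains random and is given by Eq. (3). For the logarithmic field no positive force is pinned in the limit. This contrasts with short-range media of zero mean, where pinning at positive force has been proved [4].

We have not determined the scaling function at times comparable to $L^{3/2}$, the divergence of $T$ as $F\downarrow F_c$, or the response to a tilt. For $H=0$, we have only an upper bound on $F_c(L)$ and no dynamic exponent.
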